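\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde\nu}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The Berry--Esseen constant for tempered stable laws]{The optimal Berry--Esseen constant for tempered stable distributions and processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the best constant in the Berry--Esseen inequality for tempered stable distributions. It equals $\frac12\max_{y>0}y\Phi(-y)=0.084985\ldots$, where $\Phi$ is the standard normal distribution function. The same constant is valid for all extended generalized Gamma convolutions, and we identify all cases of equality. Consequences for L\'evy processes and Gaussian quadratic forms are included.
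\end{abstract}
\maketitle

\section{Introduction}

A tempered stable distribution is an infinitely divisible law without Gaussian part whose L\'evy measure is
\begin{equation}\label{TS}
F(d\xi)=\Big(\frac{\alpha^+e^{-\lambda^+\xi}}{\xi^{1+\beta^+}}\mathbf 1_{\xi>0}+\frac{\alpha^-e^{-\lambda^-|\xi|}}{|\xi|^{1+\beta^-}}\mathbf 1_{\xi<0}\Big)d\xi .
\end{equation}
Examples are the Variance Gamma, bilateral Gamma and CGMY distributions. For an infinitely divisible random variable $X$ with variance $\sigma^2\in(0,\infty)$ and L\'evy measure $F$, let
\[
\Delta(X)=\sup_{x\in\R}|\mathbb P(X-\E X\le\sigma x)-\Phi(x)|,\qquad L(X)=\frac1{\sigma^3}\int_\R|\xi|^3F(d\xi).
\]
For $\beta^\pm\in[0,1)$, K\"uchler and Tappe \cite[Thm.~4.7]{KT} proved an estimate which, by their Lemma~4.3, reads $\Delta(X)\le32c\,L(X)$. Here $c$ is the classical Berry--Esseen constant, so $32c>13$.

The smallest constant we know of in the literature comes from Poisson random sums \cite{KS,Sh}. Shevtsova \cite{Sh} obtained $\Delta\le0.3031\,L$ for compound Poisson laws, and this passes to infinitely divisible laws by approximation. Poisson distributions show that no such general result can have a constant below $2/(3\sqrt{2\pi})=0.2659\ldots$. Bounds for tempered stable laws in smooth Wasserstein distances are given in \cite{BUV}.

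Our aim is to find the exact constant. Let
\[
m=\max_{y>0}y\Phi(-y)=0.169971\ldots,
\]
which is attained only at $y_0=0.75179\ldots$. Theorem~\ref{main} states that
\[
\Delta(X)\le\frac m2\,L(X)
\]
and that $m/2$ is optimal. The inequality covers all $\beta^\pm\in[0,2)$, and in fact the whole Thorin class.

We maximize the defect in this inequality over the Thorin class and study the optimality conditions. Perturbing a sum of Gamma variables, expressing the variation by added exponential variables and invoking unimodality is a technique from the theory of Gaussian quadratic forms, see Sz\'ekely and Bakirov \cite{SB}. Identity (\ref{stein}) below is an instance of the Stein identity for infinitely divisible laws \cite{AH,BUV}. We also rely on the bell-shape theorem of Kwa\'snicki \cite{Kw}.

The text is arranged as follows. Section~\ref{s2} recalls the Thorin class and fixes notation. In Section~\ref{s3} we show that a maximizer is a finite convolution with at most one negative Gamma component. In Section~\ref{s4} we derive integral inequalities, which settle the case without such a component. We locate the negative component in Section~\ref{s5} and rule it out in Section~\ref{s6}. Section~\ref{s7} contains the main theorem and its consequences.

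\section{The Thorin class and auxiliary functions}\label{s2}

In this section, we gather the facts needed later on. The \emph{Thorin class}, or class of extended generalized Gamma convolutions \cite[Ch.~7]{Bo}, consists of the infinitely divisible laws with $F(d\xi)=k(\xi)|\xi|^{-1}d\xi$, where $k(\xi)$ and $k(-\xi)$ are completely monotone on $(0,\infty)$. A Gaussian part is allowed. The class contains (\ref{TS}) for all $\alpha^\pm\ge0$, $\lambda^\pm>0$ and $\beta^\pm\in[0,2)$.

By Bernstein's theorem, its centered members with finite variance are the laws of the variables $X_\rho$ with characteristic function
\[
\chi_\rho(\xi)=\exp\int\psi_s(i\xi)\rho(ds),\qquad \psi_s(z)=\frac{-\ln(1-sz)-sz}{s^2},\quad\psi_0(z)=\frac{z^2}2,
\]
where $\rho$ is a finite measure on $\R$. An atom at $s\ne0$ contributes $s$ times a centered Gamma variable of shape $\rho(\{s\})/s^2$. We have $\sigma^2=\rho(\R)$ and $\int|\xi|^3F(d\xi)=2\int|s|\rho(ds)$. Let $G_\rho$ be the distribution function of $X_\rho$.

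For $\rho\neq0$ we have $\chi_\rho(\xi)=O(|\xi|^{-\delta})$ for every $\delta<\int s^{-2}\rho(ds)\in(0,\infty]$. Being selfdecomposable, $X_\rho$ has a unimodal density $f$, see \cite[Thms.~27.13, 53.1]{Sato}. By \cite[Cor.~1.2]{Kw}, the convolution of $f$ with any normal density is \emph{bell-shaped}: for each $j$, its $j$-th derivative vanishes at $\pm\infty$ and changes sign exactly $j$ times.

Let $E$ be a standard exponential variable, independent of everything else. Put $\varphi=\Phi'$ and $M=1/m\in(5.8833,5.8834)$. We use the following functions of $y\in\R$:
\begin{gather*}
b=M\varphi(y),\qquad\nu=M\Phi(-y),\qquad h=by/3,\qquad\tn=\nu+h,\\
R=\nu/b=\int_0^\infty e^{-yz-z^2/2}dz,\qquad\bar z=1/R-y.
\end{gather*}
Note that $3Rh=y\nu\le1$, with equality only at $y_0$. The law $\pi_y(dz)=R^{-1}e^{-yz-z^2/2}dz$ on $(0,\infty)$ has mean $\bar z$ and decreases stochastically in $y$. We write $b_0,\nu_0$ for the values at $y=0$. Up to $10^{-5}$ we have
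\[
\begin{array}{c|cccc}
y&0&0.4&0.8&1\\\hline
b&2.34712&2.16666&1.70436&1.42360\\
\nu&2.94167&2.02727&1.24642&0.93342\\
R&1.25331&0.93567&0.73131&0.65568\\
\bar z&0.79788&0.66876&0.56740&0.52514
\end{array}
\]
Furthermore, $\nu'=-b$, $b''=-3h'=b(y^2-1)$, $\tn'=-b(2+y^2)/3$ and $\tn''=by^3/3$. So $b$ and $h$ are concave on $[0,1]$, while $\tn$ and $R$ are convex there, and $b$ is convex in $y^2$. Chords and Taylor's formula give the following enclosures. For $0\le y\le0.4$,
\begin{equation}\label{E1}
\begin{gathered}
2.347-1.174y^2+0.28y^4\le b\le2.3472-1.127y^2,\quad\tn\le2.9417-1.563y,\\
0.782y-0.392y^3\le h\le0.7824y-0.375y^3.
\end{gathered}
\end{equation}
Throughout, $\eta=y-0.4$. For $0.4\le y\le1$,
\begin{equation}\label{E2}
\begin{gathered}
2.1666-0.8667\eta-0.91\eta^2\le b\le2.1667-0.8666\eta-0.6\eta^2,\\
\tn\le2.3162-1.513\eta,\qquad\tfrac43\sqrt b\le2-0.63\eta .
\end{gathered}
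\end{equation}
For $0.4\le y\le0.8$ and $\omega=0.8-y$,
\begin{gather}
\tn\le2.3162-1.538\eta,\qquad h\le0.2889+0.6067\eta-0.41\eta^2,\label{E3}\\
\begin{gathered}
b\ge1.7043+1.3634\omega-0.307\omega^2-0.54\omega^3,\\
h\ge0.4544-0.2046\omega-0.54\omega^2,\qquad\tn\le1.701+1.5\omega+0.146\omega^2.
\end{gathered}\label{E4}
\end{gather}
Whenever we insert these polynomials, we multiply out, bound the higher powers on the stated range and round in the safe direction.

\section{Structure of extremal distributions}\label{s3}

In this section, we derive the optimality conditions. For $x\in\R$ and a probability measure $\rho$ with $\ell=\int|s|\rho(ds)<\infty$, let
\[
J(x,\rho)=\Phi(x)-G_\rho(x)-m\ell .
\]
We have $J(x,\delta_0)=0$. A global maximizer of $J$ with $\ell>0$ is called an \emph{extremal pair}.

\begin{lemma}\label{exist}
If $\sup J>0$, then an extremal pair exists.
\end{lemma}
\begin{proof}
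Along a maximizing sequence, $\ell$ is bounded, and so is $x$ by Chebyshev's inequality. Pass to a subsequence along which $x$ converges and $\rho$ converges weakly. The function $s\mapsto\psi_s(i\xi)$ is bounded and continuous, and the limit law is continuous, so the $G_\rho$ converge uniformly. Finally, $\ell$ is lower semicontinuous.
\end{proof}

Until the end of Section~\ref{s6} we fix an extremal pair $(x,\rho)$. We put $X=X_\rho$ and evaluate the auxiliary functions at $y=-x$. With $a=\ell+h$ and $g=MG_\rho(x)$, the inequality $J(x,\rho)\ge0$ reads
\begin{equation}\label{g}
0\le g\le\nu-\ell=\tn-a .
\end{equation}
For $u\ne0$, let $w(u)$ be $M$ times the density of $X+uE$ at $x$, that is,
\begin{equation}\label{w}
w(u)=M\,\E f(x-uE)=\frac M{2\pi}\int_\R\frac{e^{-i\xi x}\chi_\rho(\xi)}{1-iu\xi}d\xi .
\end{equation}
This function is analytic off $0$ and locally integrable. Set $w(0)=b$, which equals $Mf(x)$ if $f$ is continuous. As $x$ maximizes $\Phi-G_\rho$, integration by parts gives
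\begin{equation}\label{gauss}
w(u)\le M\,\E\varphi(x-uE),\qquad w(-u)\ge M\,\E\varphi(x+uE),\qquad u>0.
\end{equation}
Finally, we define
\[
W(u)=b-3au+3u|u|=b(1-uy)+3u(|u|-\ell),\qquad D(s)=\int_0^s(W-w)(u)du.
\]

\begin{lemma}\label{first}
We have $D\ge0$ on $\R$. On the support of $\rho$ we have $D=0$ and $w=W$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a finite measure with compact support in $\R\setminus\{0\}$. Put $\rho_\delta=\rho+\delta s^2\gamma(ds)$, $\sigma_\delta^2=\rho_\delta(\R)$ and $x_\delta=x-\delta\int s\,\gamma(ds)$. By scaling,
\[
\Phi(x_\delta/\sigma_\delta)-G_{\rho_\delta}(x_\delta)-m\sigma_\delta^{-3}\int|s|\rho_\delta(ds)\le J(x,\rho)
\]
whenever $\rho_\delta\ge0$. The variable $X_{\rho_\delta}+x-x_\delta$ has the characteristic function
\[
\chi_\rho(\xi)\exp\Big(\delta\int\!\!\int_0^s\frac{i\xi\,du}{1-iu\xi}\gamma(ds)\Big).
\]
The double integral grows logarithmically, so the inversion formula may be differentiated at $\delta=0$. The left-hand side above therefore has the derivative $-m\int D\,d\gamma$. Dirac measures $\gamma$ give $D\ge0$. If $\gamma$ is a restriction of $\rho$, both signs of $\delta$ are allowed, so $D=0$ on the support. At its nonzero points we then have $D'=0$.
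\end{proof}

Let $\rho^+$ be the restriction of $\rho$ to $(0,\infty)$, and $\rho^-$ the reflection of its restriction to $(-\infty,0)$. Denote their masses by $p,q$ and their first moments by $\ell^+,\ell^-$. Put $q_0=(3+b-3ay)/6$, $p_0=1-q_0$ and
\begin{align*}
P^+(u)&=6q_0-(6a-3y)u+9u^2-6\int\frac{s}{u+s}\rho^-(ds),\\
P^-(u)&=6p_0-(6a+3y)u+9u^2-6\int\frac{s}{u+s}\rho^+(ds).
\end{align*}

\begin{lemma}\label{signs}
Each of the measures $\rho^\pm$ has at most two support points, and $P^\pm\ge0$ at these points. Between $0$ and the first of them, and between any two of them, there is a point $u$ with $w(\pm u)=W(\pm u)$ and $P^\pm(u)\le0$.
\end{lemma}
\begin{proof}
Let square brackets denote divided differences. Integration by parts in (\ref{w}) yields
\begin{equation}\label{stein}
(u+y)w(u)+u^2w'(u)+\int w[u,s]\rho(ds)=0,\qquad u\ne0.
\end{equation}
Fubini's theorem applies because either $\int|s|^{-1}\rho(ds)<\infty$ or $\chi_\rho$ decays faster than any power. With $W$ in place of $w$, the left-hand side equals $|u|P^\pm(|u|)$, where $\pm$ is the sign of $u$. Subtracting, we obtain
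\[
\big(u^2+\rho(\{u\})\big)D''(u)=|u|P^\pm(|u|)\quad\text{whenever }D'(u)=0.
\]
The support points are minima of $D$, and between two zeros of $D$ lies a local maximum. This proves the sign statements. Three support points would give four consecutive weak signs $+,-,+,-$ of $P^\pm$. This is impossible, since $P^\pm$ is quadratic or has a positive third derivative.
\end{proof}

Suppose that $p>0$, $q_0>0$ and $q\le q_0$. Jensen's inequality bounds the integral in $P^+$ by $q_0\ell^-/(q_0u+\ell^-)$. Hence some $u>0$ below all positive atoms satisfies
\begin{equation}\label{dip}
6q_0^2\le(6a-3y-9u)(\ell^-+q_0u).
\end{equation}

\begin{lemma}\label{mono}
We have $0<a\le\frac43\sqrt b$, the function $w$ is nonincreasing on $[0,\infty)$, and every positive atom of $\rho$ is at most $3a/4$. Moreover, $x<1$. If $x\ge0$, then $\rho^-$ has an atom in $[\ell,\infty)$.
\end{lemma}
\begin{proof}
If $x\ge1$, strict convexity of $\varphi$ on $[1,\infty)$ and (\ref{gauss}) give $w(-s)>b(1-sx)$ for $s>0$. So in that case all atoms of $\rho^-$ are smaller than $\ell$.

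Assume $a\le0$. Then $x>0$ and $\ell\le bx/3<0.48$. Since $M\varphi''\le1.048$,
\[
6q_0=3+b(1-x^2)+3\ell x\ge1.95+3\ell x .
\]
Also $p_0>0$ and $P^->6(p_0-p)$, so $q=0$ or $p>p_0$. In both cases (\ref{dip}) applies, and $6a-3y\le3x$. If $x\le1$, then $3\ell x\le6q_0-3$, and (\ref{dip}) gives the impossible inequality $6q_0^2\le6q_0-3+q_0/4$. If $x\ge1$, then $\ell^-\le q_0\ell$ and so
\[
1.95+3\ell x\le(3x-9u)(\ell+u).
\]
For $x\le2.5$ this fails, as the right-hand side is at most $(x+3\ell)^2/4\le1.57+3\ell x$. For $x\ge2.5$, note that (\ref{gauss}) gives $w(s)\le b(1+sx)+1.048s^2$ for $s>0$. Hence positive atoms are at most $1.54\ell$, and $1.95\le4.62\ell x\le1.54bx^2<1$. Thus $a>0$.

If $x$ were larger than a mode of $X$, then $w(u)-w(-u)\ge-o(u)$ as $u\downarrow0$. This would give $D(s)+D(-s)\le-3as^2+o(s^2)<0$ for small $s$. So $f$ is nondecreasing on $(-\infty,x)$, and $w$ is nonincreasing on $(0,\infty)$. From $D\ge0$ we get $w(0+)\le b$, as well as $b-\frac32as+s^2\ge0$ for $s>0$. The latter means $a\le\frac43\sqrt b$.

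At a positive atom $s$ we have $\int_0^sW=\int_0^sw\ge sW(s)$, that is, $s\le3a/4$. If $x\ge0$, then $3a/4<\ell$, so $\rho^-$ has an atom in $[\ell,\infty)$. By the first paragraph, $x<1$.
\end{proof}

\begin{lemma}
The measure $\rho$ has at most one negative atom.
\end{lemma}
\begin{proof}
Suppose there are two. By Lemma~\ref{signs}, $(P^-)''\le0$ somewhere, which forces $\int s^{-2}\rho^+(ds)>3/2$. So $f$ is continuous and $Mf(x)=b$. The function $v\mapsto D(-v)$ is nonnegative and analytic on $(0,\infty)$, tends to $\infty$, and vanishes at $0$ and at two further points. Its derivative $w(-v)-W(-v)$ thus changes sign at least four times.

Let $k$ be the convolution of $Mf$ with a centered normal density of sufficiently small variance. Then
\[
\E k(x+vE)-k(x)-3av+3v^2=v\,\E\big[k'(x+vE)-3a+3vE\big]
\]
also changes sign at least four times. By Descartes' rule for Laplace transforms, so does $k'(x+\xi)-3a+3\xi$ on $(0,\infty)$, and this function is eventually positive. Hence $k''+3$ takes the signs $-,+,-$, and $k'''$ takes the signs $-,+,-,+$ in this order. As $k$ is bell-shaped, $k'''\le0$ on a left half-line. Integrating three times gives $k\le0$ there, which is absurd.
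\end{proof}

\section{Integral inequalities}\label{s4}

In this section, we bound the mass on both sides of $x$ in terms of $W$. If $q>0$, we denote the negative atom by $-t$, and we put
\[
V=W(-t)=b+3t(a-t)=w(-t)\ge0 .
\]
In fact $V>0$, since $G_\rho(x)<1$. Let $N=\int_{[0,\infty)}W\,d\rho\ge0$ and $n=N+qV$.

The function $\Lambda(z)=w(1/z)/z=M\,\E[e^{-z(x-X)};X\le x]$ is nonnegative, and $\Lambda(0+)=g$. Identity (\ref{stein}) becomes
\begin{equation}\label{ode}
\Lambda'-y\Lambda+\int\Pi_s\,\rho(ds)=0,\qquad\Pi_s(z)=\frac{W(s)-z\Lambda(z)}{1-sz}.
\end{equation}
For an atom $s\ge0$, monotonicity of $w$ gives $\Pi_s\ge0$, and therefore
\begin{equation}\label{Pi}
\Pi_s=W(s)-z\Lambda+sz\Pi_s\ge(W(s)-z\Lambda)_+ .
\end{equation}

\begin{lemma}\label{lower}
Let $T=t$, or let $T\ge t$ and $V\ge b$. Then $g\ge I_0N+I_1qV$, where
\[
I_j=\int_0^\infty(1+Tz)^{-j}\exp\big(-yz-(1-q)z^2/2-q\psi_{-T}(z)\big)dz .
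\]
For $q=0$ the inequality reads $g\ge RN$.
\end{lemma}
\begin{proof}
Since $z\Lambda\le b$, we have $\Pi_{-t}\ge(V-z\Lambda)/(1+Tz)$. Insert this and (\ref{Pi}) into (\ref{ode}), multiply by the exponential and integrate, using $\psi_{-T}'(z)=z/(1+Tz)$.
\end{proof}

\begin{proposition}\label{positive}
If $q=0$, then $y=y_0$, $\rho=\delta_{1/y_0}$ and $J(x,\rho)=0$.
\end{proposition}
\begin{proof}
As $W$ is strictly convex on $[0,\infty)$, we have
\[
\nu-\ell\ge g\ge RN\ge RW(\ell)=\nu-\ell y\nu\ge\nu-\ell .
\]
Hence $J=0$, $y=y_0$ and $\rho=\delta_\ell$. Equality in Lemma~\ref{lower} forces $\Pi_\ell\equiv0$, so $w$ is constant on $(0,\infty)$. Since $w(u)\le g/u$, we get $0=W(\ell)=b(1-\ell y_0)$.
\end{proof}

It remains to exclude $q>0$, which we assume until the end of Section~\ref{s6}. Let $\lambda=\max\{1,(1+t)/2\}$. If $x\ge0$, then $t\ge\ell$, and $V>0$ implies $tx<1$.

\begin{lemma}\label{nbound}
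Let $y\le1$. If $t\ge1$ or $y\ge0$, then $n\le(\lambda+y)g$. If $t\le1$ and $x\ge0$, then $n\le g/(1+x)$.
\end{lemma}
\begin{proof}
By (\ref{Pi}), $\int\Pi_s\rho(ds)\ge(n-z\Lambda)/(1+tz)$. As before, this gives $g\ge nI$ with $I=\int_0^\infty e^{-yz-\psi_{-t}(z)}(1+tz)^{-1}dz$. In the first case,
\[
(1+tz)\Big(\frac\lambda{1+\lambda z}+y\Big)+z\le(\lambda+y)(1+\lambda z).
\]
This is clear for $t\le1$. For $t\ge1$ it follows from $\frac{1+tz}{1+\lambda z}\le1+(t-\lambda)z$ and $(\lambda-1)(1-y)\ge0$. Integrating the derivative of $e^{-yz-\psi_{-t}(z)}/(1+\lambda z)$ now gives $(\lambda+y)I\ge1$. In the second case, $e^{xz}\ge1+xz$ and the result for $y=0$ give $I\ge1+x$.
\end{proof}

\begin{lemma}\label{upper}
For $r>0$ put $K=t^2+rt+r^2/2$ and $b_r=b(1-r(r-3y)_+/6)$. Then
\[
KV+\kappa\ge(t+r-y)(M-g)-n,\qquad\text{where }\kappa=(V-b_r)_+(t^2e^{r/t}-K).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be $M$ times the law of $X-x$, restricted to $(0,\infty)$. Its mass is $M-g$, and $\int e^{-\xi/t}\mu(d\xi)=tV$. Letting $z\downarrow0$ in (\ref{ode}) shows that its first moment is $n+y(M-g)$. By maximality of $x$ and Jensen's inequality,
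\[
\mu((0,\xi])\ge M(\Phi(x+\xi)-\Phi(x))\ge b\xi e^{y\xi/2-\xi^2/6}\ge b_r\xi,\qquad0<\xi\le r.
\]
The function $k(\xi)=te^{(r-\xi)/t}-t-r+\xi$ is nonnegative and decreases to $0$ on $[0,r]$. Hence $\int k\,d\mu\ge b_r\int_0^rk=b_r(t^2e^{r/t}-K)$, which implies the claim.
\end{proof}

We choose $r=0.7$ for $y\le0$ and $r=\min\{0.7+0.75y,1\}$ for $y\ge0$. The factor $t^2e^{r/t}-K$ is at most $0.22r^3/t$ if $r\le t$, and at most $0.23r^3/t$ if $r\le1.15t$. For $x\ge0$ we have $V\le b(1-tx)$, and for $0\le y\le0.4$ we have $r^4(r-3y)\le0.175$. Therefore
\begin{equation}\label{kappa}
\kappa\le\begin{cases}0.02,&x\ge0,\ t\ge0.75,\\0.02,&0\le y\le0.4,\ t\ge\max\{a,0.85\},\\0.69(a-t)_+,&y\ge0.4,\ t\ge0.87.\end{cases}
\end{equation}
For $0\le y\le1$, Lemmas~\ref{nbound}, \ref{upper} and (\ref{g}) give $Z_y(t,a)+\kappa\ge0$, where
\[
Z_y(t,a)=K\big(b+3t(a-t)\big)+(t+r+\lambda)(\tn-a)-(t+r-y)M .
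\]
For $t\ge0.75$ this function increases in $a$, with slope $3tK-t-r-\lambda>0$.

\section{Location of the negative atom}\label{s5}

In this section, we bound $a$ from below and $t$ from above.

\begin{lemma}\label{abound}
The following statements hold:
\begin{enumerate}
\item If $p=0$, then $(a-y)^2\ge3-b+3y^2/4$.
\item If $x\ge0$, then $\ell\ge0.75$.
\item If $p>0$ and $0\le y\le0.8$, then $a\ge0.84$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p=0$, the quadratic $P^-$ has a nonnegative discriminant, which is (1).

Let $p>0$ and $q_0>0$. If $q\le q_0$, we have (\ref{dip}). Otherwise $p<p_0$, and we put $s_0=\ell^+/p_0$. The analogue of (\ref{dip}) for $P^-$ is $6p_0\le(6a+3y-9u)(s_0+u)$, whence
\begin{equation}\label{s0}
9s_0\ge6\sqrt{3-b+3ay}-6a-3y .
\end{equation}
We claim that in this case
\begin{equation}\label{alt}
\ell\ge q_0^{3/2}+s_0(1-q_0)\qquad\text{or}\qquad b\le3a(a-s_0).
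\end{equation}
If $q<t^2$, the first inequality follows from $\ell=qt+\ell^+$. Let $q\ge t^2$, and let $s_1\ge s_0$ be the largest positive atom. Let $s_2$ be the other positive atom or, if there is none, a point of $(0,s_1)$ with $w=W$. With an independent copy $E'$ of $E$, all Gamma components of $X+s_1E+s_2E'$ have shape at least $1$. So this variable has a log-concave $C^2$ density $k/M$. Since $f$ is continuous here, (\ref{w}) gives
\[
k(x)=(uW)[s_1,s_2],\qquad k'(x)=-W[s_1,s_2],\qquad k''(x)=W[0,s_1,s_2]=3 .
\]
Now $kk''\le(k')^2$ reads $b\le3(a-s_1)(a-s_2)$, and (\ref{alt}) follows.

(2) Assume $\ell<0.75$, and recall that $x<1$. With $d=b_0-b\le0.924$ we have
\[
(a-y)^2\le(0.75+0.218x+xd/3)^2\le(0.75+0.218x)^2+d<0.652+0.75x^2+d .
\]
So $p>0$ by (1). From $b(1-x^2)\ge b_0(1-x)$ we get $(1+\ell)/2\le q_0\le3/2$. Hence $6a-3y\le6\ell+0.16<6q_0$, and the right-hand side of (\ref{dip}) is less than $(6q_0-9u)_+q_0(1+u)\le6q_0^2$ or is nonpositive. Thus (\ref{alt}) holds. But $q_0^{3/2}\ge1-\frac34(1-\ell)>\ell$. And $b\le3a^2$ would give $\ell\ge\sqrt{b/3}+bx/3>0.75$, as one sees separately for $x\le0.8$ and $x\ge0.8$.

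(3) Assume $a<0.84$, so that $q_0\ge(3+b-2.52y)/6$. Chords on $[0,0.8]$ give
\[
q_0\ge q_1:=0.891-0.555y,\quad\ell\le\ell_1:=0.84-0.568y,\quad6a-3y\le B_1:=5.04-3y.
\]
Inequality (\ref{dip}) would persist with these values, as one sees after division by $q_0^2$. Since $B_1q_1\le9\ell_1$, it would give $6q_1^2\le B_1\ell_1$. But $6q_1^2-B_1\ell_1\ge0.52-0.56y>0$. So (\ref{alt}) holds.

For $y\le0.4$, chords on $[0,0.4]$ and a tangent of $q^{3/2}$ give $q_0^{3/2}\ge0.841-0.71y$ and $\ell\le0.84-0.72y$. Also $3a^2<2.12<b$. This contradicts (\ref{alt}).

Let $y\ge0.4$. The right-hand side of (\ref{s0}) decreases in $a\ge h$, so
\[
9s_0\ge6\sqrt{1.841+3.38\eta}-6.24-3\eta\ge1.9 .
\]
Thus $s_0\ge0.21$ and $3a(a-s_0)<1.59<b$. Chords give $q_0\ge0.693-0.613\eta$ and $\ell\le0.552-0.414\eta$. The tangent of $q^{3/2}+0.21(1-q)$ at $0.57$ yields $q_0^{3/2}+0.21(1-q_0)\ge0.634-0.566\eta>\ell$. Again (\ref{alt}) fails.
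\end{proof}

We define
\[
\eps=\begin{cases}0.05-y^2/4,&0\le y\le0.4,\\0.01-0.21\eta,&0.4\le y\le1.\end{cases}
\]
For $0\le y\le0.4$ and $t=1+\tau\ge1$, inserting (\ref{E1}) gives
\begin{equation}\label{Zpoly}
\begin{aligned}
Z_y(t,t-\eps)\le{}&(-0.35+0.045\tau+0.293\tau^2-0.15\tau^3)\\
&+y(1.546-1.5\tau)+y^2(-1.96+1.6\tau^2+0.75\tau^3).
\end{aligned}
\end{equation}
The first bracket is at most $\min\{-0.12,\,-0.35+0.189\tau\}$.

\begin{lemma}\label{tbound}
Let $0\le y\le1$.
\begin{enumerate}
\item If $t\ge1$ or $a\ge1$, then $t<a+\eps$.
\item If $y\le0.1$ and $a\ge0.8$, then $t<a+0.05$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assume $t\ge a+\eps$. By Lemma~\ref{mono}, $a\le\bar a$, where $\bar a=2.05$ for $y\le0.4$ and $\bar a=2-0.63\eta$ otherwise. For $t\ge\bar a+\eps\ge1.5$ we have $K\ge0.75(2t+r)$ and
\[
\partial_tZ_y(t,\bar a)\le2.35(2t+r)-4.1K+1.35-M<0 .
\]
Hence $Z_y(t,a)\le Z_y(t',t'-\eps)$ with $t'=\min\{t,\bar a+\eps\}$.

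Let $y\le0.4$, so that $1\le t'\le2.1$. With the linear bound for its first bracket, (\ref{Zpoly}) is convex in $\tau$. At $\tau=0$ and $\tau=1.1$ it is at most
\[
-0.35+1.546y-1.96y^2\qquad\text{and}\qquad-0.142-0.104y+0.975y^2 .
\]
Both are below $-0.027$. By (\ref{kappa}), $Z_y(t,a)+\kappa<0$, a contradiction.

Let $y>0.4$. Then $1-0.21\eta\le t'\le2.01-0.84\eta$ and $\kappa\le0.145\eta$. The function $t\mapsto Z_y(t,t-\eps)$ is convex on this interval. Indeed, its second derivative is at least $2b-3-6\eps(3t+1)>0$, and its slope jumps upwards at $t=1$. By (\ref{E2}), at the two endpoints $Z_y(t,t-\eps)+0.145\eta$ is at most
\[
-0.092+0.525\eta-\eta^2\qquad\text{and}\qquad-0.13+0.49\eta-3.5\eta^2 .
\]
Both are negative, again a contradiction.

(2) Assume $t\ge a+0.05$. By (1), $0.85\le t\le1$. On this interval $Z_y(t,t-0.05)$ is convex. It is below $-0.027$ at $t=1$, and at most $-0.189+1.68y<-0.02$ at $t=0.85$. So $Z_y(t,a)+\kappa<0$ once more.
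\end{proof}

\section{Exclusion of the negative atom}\label{s6}

In this section, we rule out all values of $y$ under the standing assumption $q>0$.

\begin{proposition}\label{P1}
The case $y\le0$ is impossible.
\end{proposition}
\begin{proof}
Here $0\le x<1$, $d:=t-\ell\ge0$ and $\ell\ge0.75$. Moreover,
\[
V\le b_0(1-tx)-3td,\qquad g\le\nu_0+b_0x-t+d .
\]
Let $t\le1$. Then $M-g\ge M\Phi(-1)+\ell\ge1.68$, and Lemma~\ref{nbound} gives $n\le\nu_0-\ell+0.41x$. So Lemma~\ref{upper} yields
\[
0\le Z_0(t,t)+0.02-d(3tK-t-1.7)-x\big[b_0(tK-t-0.7)+1.27\big].
\]
The factors multiplying $-d$ and $-x$ are positive for $t\ge0.75$. The convex function $Z_0(t,t)$ is below $-0.03$ at $t=0.75$ and at $t=1$. This is a contradiction.

Let $t\ge1$, and write $V=b_0-3te$. Then $e\ge d+b_0x/3$ and $g\le\nu_0-t+e+\frac23b_0x$. An atom $s\ge0$ satisfies $s\le3\ell/4$, so $W(s)\ge V-2.25\ell(\ell-s)$. Since $\int_{[0,\infty)}(\ell-s)\rho(ds)=qd$, we get
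\[
n\ge V-2.25td\ge b_0-5.25te+0.75b_0tx .
\]
Together with $n\le\lambda g$ and $\lambda\le t$, this gives $b_0-5.25te\le\lambda(\nu_0-t+e)$. As $0.848-1.288t+0.5t^2>0$, it follows that $e>0.055$.

Now Lemma~\ref{upper}, $n\le(\lambda-x)g$ and $x\le3e/b_0$ yield
\[
0\le Z_0(t,t-e)+0.02+e(3t-5.1)_+ .
\]
The slope of $Z_0$ in $a$ is $3t^3+2.1t^2-0.765t-1.2\ge11(3t-5.1)_+$, and $e-0.05\ge e/11$. So the right-hand side is at most $Z_0(t,t-0.05)+0.02$, which is negative by (\ref{Zpoly}).
\end{proof}

For $y>0$ we attach a multiplier $\theta$ to the constraint $\int(\ell-|s|)\rho(ds)=0$.

\begin{lemma}\label{crit}
Suppose that $I_0\ge ce^{\gamma q}$ and $I_1\ge c_1e^{\gamma q}$ in Lemma~\ref{lower}. Then no $\theta\in\R$ satisfies both
\begin{align}
cW(s)+\theta(\ell-s)&\ge\nu-\ell\quad\text{for all }s\ge0,\label{A}\\
c_1V+\theta(\ell-t)&>e^{-\gamma}(\nu-\ell).\label{B}
\end{align}
Condition (\ref{A}) holds for $c=R$ and $\theta=3R(\ell-h-2e)$ whenever $3Re^2\le\ell(1-y\nu)$.
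\end{lemma}
\begin{proof}
Integration against $\rho$ would give $cN+c_1qV>(1-q+qe^{-\gamma})(\nu-\ell)\ge e^{-\gamma q}g$, contrary to Lemma~\ref{lower}. For the stated choice, the difference of the two sides of (\ref{A}) is $\ell(1-y\nu)-3Re^2+3R(\ell-s-e)^2$.
\end{proof}

\begin{lemma}\label{simple}
If $t\le t'=\ell+d$, then
\[
H(d):=\ell-3Rd(\ell-h)+\frac{t'\,(3R(h-d)-\nu\bar z)}{1+t'\bar z}\le0 .
\]
\end{lemma}
\begin{proof}
Take $T=t$. Since $\psi_{-t}(z)\le z^2/2$, we have $I_0\ge R$, and $I_1\ge R/(1+t\bar z)$ by Jensen's inequality. With $\gamma=e=0$, Lemma~\ref{crit} shows that
\[
v\mapsto\frac{R(b+3v(a-v))}{1+v\bar z}+3R(\ell-h)(\ell-v)-\nu+\ell
\]
is nonpositive at $v=t$. This function is concave on $[0,\infty)$, because the numerator is negative at $v=-1/\bar z$. Its value at $0$ is $\ell(1-y\nu+3R\ell)>0$. So its value $H(d)$ at $t'$ is nonpositive.
\end{proof}

\begin{proposition}\label{P2}
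The case $y\ge0.8$ is impossible.
\end{proposition}
\begin{proof}
First let $y\le1\le a$. Lemma~\ref{tbound} gives $t<\ell+h+\eps\le t':=\ell+0.39$. By the table,
\[
H(0.39)\ge0.307+0.144t'-\frac{0.581t'}{1+0.5675t'}>0,
\]
contrary to Lemma~\ref{simple}.

In the remaining cases we show that $t\le a$. If $y\le1$ and $a\le1$, then $t<1$ by Lemma~\ref{tbound}. If $y\ge1$, then $a\le\tn<1.408$, and $V>0$ gives $t<1.69$. By (\ref{gauss}), $V/b\ge\E e^{ytE-t^2E^2/2}=R(1/t-y)/t$. Applying Jensen's inequality to each of these two expressions, we find
\[
V/b\ge\max\big\{e^{t(y-t)},\ \sqrt{\pi/2}\,t^{-1}e^{\sqrt{2/\pi}\,(y-1/t)}\big\}.
\]
The first term is at least $1$ for $t\le y$. The second decreases in $t\ge0.8$, and exceeds $1$ at $(y,t)=(0.8,1)$ and $(1,1.69)$. So $V\ge b$, that is, $t\le a$.

It now suffices to show that
\[
H(h)=\ell(1-y\nu)+\nu\Big(hy-\frac{a\bar z}{1+a\bar z}\Big)>0 .
\]
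For $y\le1$ and $a\le1$ we have $hy>0.363>a\bar z/(1+a\bar z)$. For $1\le y\le1.8$ we have $hy>0.47>a\bar z/(1+a\bar z)$. For $y\ge1.8$ use $a=\ell+h$, $y>\bar z$ and $1-y\nu>0.6>\nu\bar z$.
\end{proof}

\begin{proposition}\label{P3}
The case $0<y\le0.8$, $t\le1$, $a\le1$ is impossible.
\end{proposition}
\begin{proof}
We shall contradict the bound $n\le(1+y)(\tn-a)$ from Lemma~\ref{nbound}.

Let $p=0$. Then $n=b-3\ell(t-a)$, and $a\ge0.807+y$ by Lemma~\ref{abound}. So $y<0.2$ and $n\le(1+y)(2.135-2.563y)$. If $y\le0.1$, Lemma~\ref{tbound} gives $n\ge b-0.15$. If $y\ge0.1$, then $n\ge b-3a(1-a)\ge b-0.254$. In view of (\ref{E1}), both are too large.

So $p>0$ and $a\ge0.84$. Next, $t\ge\ell$. Otherwise some positive atom exceeds $\ell$, so $h>a/4$ and $y>0.268$. Then $b-2y\nu<1.03<1+\ell\bar z$. This means $H(0)>0$, contrary to Lemma~\ref{simple}.

Put $B=6a-3y$. At a point with $P^+(u)\le0$ we have
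\[
6q\ge(1+u)(6q_0-Bu+9u^2)\ge6q_0-\frac{(B-6q_0)_+^2}{12(1+y)} .
\]
Here $B-6q_0=3-b-3(1-a)(2+y)$. So the last fraction is convex in $a$, vanishes at $a=0.84$, and is at most $0.08$ at $a=1$. Consequently,
\[
1-q\le\bar p:=\frac{3-b}6+\frac{ay}2+\frac{a-0.84}{12}.
\]

Let $y\le0.1$, so that $\ell\le t\le a+0.05$. Then $W(s)+|s|$ is at least $b+0.85(a+0.05)$ at $s=-t$, and at least $b-(3a-1)^2/12$ for $s\ge0$. Hence
\[
n\ge b-\ell+0.85(a+0.05)-\bar p\,\big[0.85(a+0.05)+(3a-1)^2/12\big].
\]
This bound is concave in $a$. It is at least $2.16$ at $a=0.84$ and at least $2.02$ at $a=1$. At these points $(1+y)(\tn-a)$ is at most $2.14$ and $1.97$, a contradiction.

Let $y\ge0.1$. As $\ell\le t\le1$, the function $W(s)+3(1-h)|s|$ is at least $b+3\ell$ at $s=-t$. It is at least $b-\frac34(a+h-1)^2$ for $s\ge0$. Hence $n-(1+y)(\tn-a)$ is at least
\[
Q=b+3h(a-h)-\bar p\,\big[3(a-h)+\tfrac34(a+h-1)^2\big]-(1+y)(\tn-a).
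\]
The function $Q$ is concave in $a$ and increasing in $b$ and $h$. Inserting (\ref{E1}) and (\ref{E4}) gives these lower bounds for $Q$:
\[
\begin{array}{c|cc}
&0.1\le y\le0.4&0.4\le y\le0.8\\\hline
a=0.84&-0.032+0.64y-0.93y^2-0.83y^3&0.005+0.06\omega\\
a=1&0.038+0.75y-0.92y^2-1.1y^3&0.058+0.18\omega
\end{array}
\]
All of them are positive.
\end{proof}

\begin{proposition}\label{P4}
The case $0<y\le0.8$, $\max\{t,a\}\ge1$ is impossible.
\end{proposition}
\begin{proof}
We have $t<\bar t:=a+\eps$. If $t<1$, then $t\le a$ and $V\ge b$. So Lemma~\ref{lower} applies with $T=\max\{t,1\}$.

\emph{Step 1: the integrals.} By Jensen's inequality,
\[
\frac{z^2}2-\psi_{-T}(z)\ge z^3\int_0^1\frac{u^2du}{1+uz}\ge\frac{z^3}{3+2.25z}.
\]
Let $\mu_j$ be the moments of $\pi_y$, which obey $\mu_{j+1}=j\mu_{j-1}-y\mu_j$. By the Cauchy--Schwarz inequality, the $\pi_y$-mean of the last function is at least $\mu_3^2/(3\mu_3+2.25\mu_4)$. This exceeds $0.22$ at $y=0$ and $0.107$ at $y=0.8$, and the mean decreases in $y$. Jensen's inequality under $\pi_0$ and under $\pi_y$ therefore gives
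\begin{equation}\label{I0}
I_0\ge1.2533e^{-0.7979y+0.22q}\ge(1.201-0.727y)e^{0.22q},\qquad I_0\ge Re^{0.107q}.
\end{equation}
For $I_1$ we use $\int_0^\infty e^{k(z)}dz\ge v\exp(1+\E k(vE))$ for $v>0$. We also use $q\le T^2$ and the tangent bound $\E\ln(1+uE)\le0.1927+0.4037u$, taken at $u=1$. As $(0.5963Tv-0.1927)/T^2\le0.462v^2$, we obtain
\begin{equation}\label{I1}
I_1\ge v\exp\big(0.8073-v^2-vy-0.4037vT+0.538v^2q\big).
\end{equation}

Below, $c_1$ and $\theta$ do not depend on $t$. The left-hand side of (\ref{B}) is then concave in $t$, and its value at $0$ exceeds that at $\bar t$ by $\bar t(\theta+3\eps c_1)$. So (\ref{B}) follows from $\theta+3\eps c_1\ge0$ and
\[
S:=c_1(b-3\eps\bar t\,)-\theta(h+\eps)-e^{-\gamma}(\tn-a)>0 .
\]
We verify these conditions and (\ref{A}), which contradicts Lemma~\ref{crit}.

\emph{Step 2: $y\le0.4$.} Here $\bar t=1+\tau$ with $0\le\tau\le1.1$, and $a=0.95+\tau+y^2/4$. By (\ref{I0}) and (\ref{I1}) with $v=0.64$, we may take
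\begin{gather*}
\gamma=0.22,\qquad c=1.201-0.727y,\qquad\theta=1.94\tau+0.9y^2,\\
c_1=0.7356(1-\zeta+0.42\zeta^2),\qquad\zeta=0.64y+0.2584\tau\le0.541 .
\end{gather*}
Clearly $\theta+3\eps c_1\ge0$. Condition (\ref{A}) holds if
\[
12c\,\big(cb-\tn+a+\theta(a-h)\big)-(3ac+\theta)^2\ge0 .
\]
This expression is concave in $\tau$. By (\ref{E1}), at $\tau=0$ and $\tau=1.1$ it is at least
\[
0.2+4.9y-19.77y^2+16y^3\qquad\text{and}\qquad0.18+4y-20.9y^2+25.7y^3 .
\]
Both cubics take their minimum over $[0,0.4]$ at $0.4$, where they are positive. Inserting (\ref{E1}) into $S$ gives
\begin{align*}
S&\ge0.017+0.18y+(0.177-1.223y+1.098y^2+0.33y^3)\tau+0.039\tau^2\\
&\ge0.017+0.18y-(0.042+0.186y)\tau+0.039\tau^2 .
\end{align*}
The last bound is linear in $y$. At $y=0$ and $y=0.4$ it has a negative discriminant in $\tau$. So $S>0$.

\emph{Step 3: $y\ge0.4$.} Here $a=0.99+\tau$ with $0\le\tau\le1.01$, and $T\le1+\tau$. By (\ref{I0}) and (\ref{I1}) with $v=0.5$, we may take
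\begin{gather*}
\gamma=0.107,\quad c=R,\quad\theta=3R(a-2h-2e),\quad e=(0.54+0.32\tau)(0.75-y)_+,\\
c_1=0.584(1-\zeta+0.43\zeta^2),\qquad\zeta=0.5\eta+0.202\tau\le0.405 .
\end{gather*}
For $y\le0.75$, chords and the tangent of $h$ at $0.6$ give
\begin{gather*}
R\le0.9357-0.523\eta,\qquad h\le0.3085+0.4183\eta,\\
-0.005+0.243\eta\le0.99-2h-1.08(0.75-y)\le0.0343+0.2\eta .
\end{gather*}
In particular, $\ell/R\ge0.7+1.06\tau$. On $[0.4,y_0]$ we have $(1-y\nu)''=b(2-y^2)\ge2.538$, so $1-y\nu\ge1.269(y_0-y)^2$. Since $3(0.54+0.32\tau)^2\le1.269(0.7+1.06\tau)$, we get $3Re^2\le\ell(1-y\nu)$. For $y\ge0.75$ this is trivial. So (\ref{A}) holds.

The same bounds yield
\[
0.37\eta-0.015\le\theta\le0.1+0.45\eta+(2.18+0.58\eta-\eta^2)\tau .
\]
This persists for $0.75\le y\le0.8$, where $0.08\le0.99-2h\le0.105$ and $2.19\le3R\le2.18+0.58\eta-\eta^2$. The lower bound gives $\theta+3\eps c_1\ge0$. The upper bound, (\ref{E2}) and (\ref{E3}) give
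\begin{align*}
S&\ge0.026+0.449\eta-0.546\eta^2-(0.023+0.527\eta-0.888\eta^2)\tau\\
&\qquad+(0.024-0.079\eta)\tau^2\\
&\ge0.02+0.449\eta-0.546\eta^2-(0.607\eta-0.888\eta^2)\tau .
\end{align*}
The last bound is linear in $\tau$ and positive at $\tau=0$. At $\tau=1.01$ it is at least $0.02-0.165\eta+0.35\eta^2>0$. So $S>0$.
\end{proof}

\section{The optimal rate of convergence to the normal distribution}\label{s7}

In this section, we combine the preceding results.

\begin{theorem}\label{main}
Let $X$ belong to the Thorin class and have a finite, positive variance. Then
\begin{equation}\label{final}
\Delta(X)\le\frac m2L(X),\qquad\frac m2=\frac12\max_{y>0}y\Phi(-y)=0.084985\ldots
\end{equation}
Equality holds if and only if $X$ is normal or an affine function of a Gamma variable of shape $y_0^2=0.5651\ldots$.
\end{theorem}
\begin{proof}
By Propositions~\ref{P1}, \ref{P2}, \ref{P3} and \ref{P4}, every extremal pair has $q=0$. By Proposition~\ref{positive} it equals $(-y_0,\delta_{1/y_0})$ and satisfies $J=0$. Lemma~\ref{exist} now shows that $J\le0$ everywhere.

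We may assume that $X=X_\rho$ is standardized and that $L(X)=2\ell<\infty$. Applying $J\le0$ to $X$ and $-X$ proves (\ref{final}). If equality holds and $\ell>0$, then $X$ or $-X$ yields an extremal pair, so $\rho=\delta_{\pm1/y_0}$. Conversely, for $\rho=\delta_{1/y_0}$ we have $G_\rho(-y_0)=0$ and $\Phi(-y_0)=m/y_0=m\ell$.
\end{proof}

\begin{corollary}
Let $(X_t)_{t\ge0}$ be a tempered stable process with L\'evy measure (\ref{TS}), where $\alpha^\pm,\lambda^\pm>0$ and $\beta^\pm\in[0,2)$. With $\sigma^2={\rm Var}[X_1]$ we have, for all $t>0$,
\[
\Delta(X_t)\le\frac{m}{2\sigma^3\sqrt t}\bigg(\frac{\alpha^+\Gamma(3-\beta^+)}{(\lambda^+)^{3-\beta^+}}+\frac{\alpha^-\Gamma(3-\beta^-)}{(\lambda^-)^{3-\beta^-}}\bigg).
\]
The constant $m/2$ cannot be decreased, even for $t=1$ and $\beta^\pm\in(0,1)$.
\end{corollary}
\begin{proof}
The right-hand side equals $\frac m2L(X_t)$. Take $\alpha^+=y_0^2$ and let $\beta^+,\alpha^-\downarrow0$. Then $\Delta(X_1)$ and $L(X_1)$ converge to their values for the Gamma distribution of shape $y_0^2$.
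\end{proof}

Thus the factor $32c$ in \cite[Thms.~4.7, 4.10]{KT} can be replaced by $m/2$, and by no smaller number.

\begin{corollary}
Let $X=\sum_ja_j(N_j^2-1)$ with independent standard normal variables $N_j$ and real coefficients satisfying $\sum_ja_j^2=1$. Then $\Delta(X)\le\sqrt2\,m\sum_j|a_j|^3$.
\end{corollary}
\begin{proof}
We have $X=X_\rho$ in law with $\rho=\sum_j2a_j^2\delta_{2a_j}$, so $L(X)=2^{3/2}\sum_j|a_j|^3$.
\end{proof}

Here $\sqrt2\,m<0.2404$, while a single summand already gives $\Delta(X)\ge\Phi(-1/\sqrt2)>0.2397$.

\begin{remark}
Theorem~\ref{main} does not extend to all selfdecomposable laws. Let $X\ge0$ be the driftless infinitely divisible variable with $F(d\xi)=\frac12y_0^2\,\xi^{-1}\mathbf 1_{(0,1)}(\xi)d\xi$. Then $L(X)=4/(3y_0)$ and $\Delta(X)\ge\Phi(-y_0)=\frac34mL(X)$.
\end{remark}

\end{document}
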